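\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Sph{\mathbb S}
\def\Ric{\operatorname{Ric}}
\def\tr{\operatorname{tr}}
\def\id{\operatorname{id}}
\def\e{\varepsilon}
\def\cL{\mathcal L}
\def\cB{\mathcal B}

\begin{document}

\title{On gradient shrinking solitons with pinched Weyl curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete gradient shrinking soliton of dimension $n\ge5$ is Gaussian or a quotient of $\Sph^k\times\R^{n-k}$ if its Weyl curvature is at most an explicit multiple, of order $1/n$, of its scalar curvature. Nothing is assumed about the Ricci curvature or the growth of the curvature. As a consequence we find, in every dimension $n\geq5$, the optimal Weyl pinching under which the classification of Ni and Wallach remains true.
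\end{abstract}

\maketitle

\section{Introduction}

Ni and Wallach \cite{NW} obtained the following classification.

\begin{theorem}\label{nw}
A complete locally conformally flat gradient shrinking soliton of dimension $n\ge4$, with nonnegative Ricci curvature and curvature of at most exponential growth, is covered by $\R^n$, $\Sph^n$ or $\Sph^{n-1}\times\R$.
\end{theorem}

The Ricci and growth hypotheses were removed in the works \cite{PW,CWZ,Z}. The vanishing of the Weyl tensor $W$ has since been relaxed to differential identities such as $\operatorname{div}W=0$ \cite{FG,MS}. It is natural to ask whether it is enough that $W$ be small compared with the scalar curvature $S$, and how small it has to be.

The closest result in all dimensions that we know is due to Catino \cite{Cat}. He bounds $|W|S$ by a multiple of $\big(|E|-S/\sqrt{n(n-1)}\big)^2$, where $E$ is the traceless Ricci tensor. This leaves no room for $W$ at a point with the Ricci curvature of $\Sph^{n-1}\times\R$. Solitons with positive isotropic curvature were classified by Li, Ni and Wang \cite{LNW} for $n=4$. Those with uniformly positive isotropic curvature were classified by Brendle and Tsiamis \cite{BT} in all dimensions. For $n\ge5$, however, a bound on $W/S$ does not give a sign to the isotropic curvature.

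Throughout, $|W|^2=\frac14\sum W_{ijkl}^2$ is the square of the Hilbert--Schmidt norm of $W$ on two-forms. Our main result is the following.

\begin{theorem}\label{main}
Let $(M^n,g,f)$, $n\ge5$, be a complete gradient shrinking soliton with
\begin{equation}\label{pinch}
|W|^2\le\frac{S^2}{72}\quad(n=5),\qquad
|W|^2\le\frac{S^2}{12(n-1)(n-2)}\quad(n\ge6).
\end{equation}
Then $M$ is $\R^n$ or a finite quotient of $\Sph^k\times\R^{n-k}$ with $3\le k\le n$. In particular, if the Ricci curvature is positive at one point, $M$ is a spherical space form.
\end{theorem}

For large $n$ the hypothesis admits the cylinders with up to about $0.29n$ flat directions. For even $n$ the right hand side of (\ref{pinch}) cannot be multiplied by $6$, because of $\Sph^{n/2}\times\Sph^{n/2}$. The theorem answers the question above with the best constant.

\begin{corollary}\label{sharp}
Let $(M^n,g,f)$, $n\ge5$, be a complete gradient shrinking soliton with
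\begin{equation}\label{opt}
|W|^2\le\frac{S^2}{(n-1)(n-2)^2(n-3)}.
\end{equation}
Then either its universal cover is $\R^n$, $\Sph^n$ or $\Sph^{n-1}\times\R$, or its universal cover is $\Sph^{n-2}\times\R^2$, on which (\ref{opt}) is an equality.
\end{corollary}

In dimension four the optimal condition is $|W|^2<S^2/24$, with equality on $\mathbb{CP}^2$. This case is already contained in \cite{LNW}, since the condition implies positive isotropic curvature.

As in \cite{NW}, and following an idea of Huisken \cite{Hu2}, we integrate the equation of a scale invariant curvature quantity against a weight. We use $|R|^2/|\Ric|^2$ in place of $|R|^2/S^2$. As we recall it, the sublevel sets of this quotient are the cones studied for large $n$ in the unpublished work of B\"ohm and Wilking mentioned in \cite{NW}, and the choice should be credited to them. No result on these cones is used here. The main difficulty is the sign of the reaction term, which vanishes on every cylinder. To obtain it we need new bounds for the cubic term in $W$. In dimension five we find the sharp bound, whose value had been conjectured (see \cite{Po,BCDM}).

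\section{Preliminaries}

Manifolds are connected, and solitons are normalized by $\Ric+\nabla^2f=\frac12g$. We write $\Delta_f=\Delta-\nabla_{\nabla f}$. For an algebraic curvature operator $R$, with sectional curvatures $R_{ijij}$, Hamilton's term $Q(R)=R^2+R^\#$ is
\begin{equation}\label{Q}
Q(R)_{ijkl}=B_{ijkl}-B_{ijlk}+B_{ikjl}-B_{iljk},\qquad B_{ijkl}=R_{ipjq}R_{kplq}.
\end{equation}
Let $Q(R,R')$ be its polarization and put $\cL_R=2Q(R,\cdot)$. The form $\langle Q(R,R'),R''\rangle$ is symmetric and $O(n)$-invariant, and $Q$ maps Weyl tensors to Weyl tensors (see \cite{BW} and \cite[\S4]{NW}). For a symmetric matrix $h$ let $(\hat Rh)_{ik}=R_{ijkl}h_{jl}$. Then $\langle\hat Rh,h\rangle=2\langle R,h\wedge h\rangle$, where $(h\wedge h)(u\wedge v)=hu\wedge hv$. On a soliton,
\begin{equation}\label{sol}
\Delta_fR=R-2Q(R),\qquad \Delta_f\Ric=\Ric-2\hat R(\Ric).
\end{equation}
We use three known facts about complete gradient shrinking solitons.

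\begin{proposition}\label{known}
\textup{(i)} Either $S>0$ or $M=\R^n$ \cite{Ch,PRS}. \textup{(ii)} $\int_M|\Ric|^2e^{-f}<\infty$ \cite{MS}. \textup{(iii)} $\pi_1(M)$ is finite \cite{Wy}.
\end{proposition}

Put $q(R)=\langle Q(R),R\rangle$ and $\rho=\langle\hat R(\Ric),\Ric\rangle$. We need Huisken's identities (\cite{Hu}; see also \cite[\S4]{NW}):
\begin{align}
|R|^2&=\frac{S^2}{2n(n-1)}+\frac{|E|^2}{n-2}+|W|^2,\label{norm}\\
\rho&=\frac{S^3}{n^2}+\frac{2n-3}{n(n-1)}S|E|^2-\frac{2\tr E^3}{n-2}+\langle\hat WE,E\rangle,\label{rho}\\
\rho-(n-2)q(R)&=\frac{S|\Ric|^2}{2(n-1)}-\frac12\langle\hat WE,E\rangle-(n-2)q(W).\label{qR}
\end{align}
Define
$$
\theta_n=\max\{q(W):W\text{ a Weyl tensor on }\R^n,\ |W|=1\},\qquad \kappa=\kappa_n=\frac{\sqrt{2(n-1)(n-2)}}{n}.
$$

Call $R$ \emph{diagonal} in an orthonormal basis if each $e_i\wedge e_j$ is an eigenvector. It is then given by the symmetric matrix $K_{ij}=R_{ijij}$, with $K_{ii}=0$. It is a Weyl tensor exactly when the rows of $K$ sum to zero. Substitution in (\ref{Q}) gives the next lemma. The same splitting is used in \cite{LP}.

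\begin{lemma}\label{blocks}
Let $R$ be diagonal. Then $Q(R)$ is diagonal with entries $K_{ij}^2+(K^2)_{ij}$, $i\ne j$. The space of curvature tensors $X$ is the sum of the following $\cL_R$-invariant blocks.

\textup{(i)} The diagonal tensors.

\textup{(ii)} For each pair $\{j,k\}$, the components $x_i=X_{ijik}$, $i\ne j,k$. Here
$$(\cL_Rx)_i=(K_{ij}+K_{ik}-K_{jk})x_i+\sum_{l\ne j,k}K_{il}x_l.$$

\textup{(iii)} For each set $\{i,j,k,l\}$, the plane of components with these four distinct indices. Here the eigenvalues are $\pm(m_1^2+m_2^2+m_3^2-m_1m_2-m_2m_3-m_3m_1)^{1/2}$, where $m_1=K_{ij}+K_{kl}$, $m_2=K_{ik}+K_{jl}$, $m_3=K_{il}+K_{jk}$.
\end{lemma}

Every $O(n)$-invariant quadratic form on Weyl tensors is a multiple of $|W|^2$. By the first fundamental theorem of invariant theory, every invariant cubic form is a combination of $t=\tr W^3$ and $\hat t=\tr\hat W^3$. For $n\le5$ one has $\hat t=3t$ \cite{JP}. For diagonal $W$,
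$$t=\sum_{i<j}K_{ij}^3,\qquad \hat t=\tr K^3-t,\qquad q=t+\tfrac12\tr K^3.$$
For $n\ge6$, $t$ and $\hat t$ remain independent on diagonal Weyl tensors. Indeed $(t,\tr K^3)=(12,48)$ if $K_{12}=K_{34}=2$ and $K_{ij}=-1$ for the other pairs in $\{1,2,3,4\}$. On the other hand $(t,\tr K^3)=(36,0)$ if $K_{i,3+j}=a_ia_j$ with $a=(2,-1,-1)$. So identities between quadratic or cubic invariants can be checked on diagonal tensors. In particular
\begin{equation}\label{qt}
\tr\hat W^2=3|W|^2,\qquad q=\tfrac12(3t+\hat t),\qquad q=3t\ \text{ if }n\le5.
\end{equation}
In dimension four $W$ consists of two traceless $3\times3$ blocks, and this gives the known value $\theta_4=\sqrt{3/2}$.

\section{Five dimensional Weyl tensors}

A maximizer of $q$ on the unit sphere satisfies $Q(W)=\theta W$, $\theta=q(W)$. By equivariance, every infinitesimal rotation of $W$ is an eigenvector of $\cL_W$ with eigenvalue $\theta$. In this section and the next we compare the multiplicity so obtained with the traces of powers of $\cL_W$.

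\begin{proposition}\label{five}
$\theta_5=\sqrt{3/2}$.
\end{proposition}

\begin{proof}
Clearly $\theta_5\ge\theta_4$. Restrict $\cL_W$ to the $35$-dimensional space of Weyl tensors, which in the blocks (ii) means $\sum x_i=0$. We claim that
\begin{equation}\label{tr5}
\tr\cL_W^2=36|W|^2,\qquad \tr\cL_W^3=-8q(W).
\end{equation}
There is only one invariant in each degree, so one example suffices. Take $K_{12}=3$, $K_{1a}=K_{2a}=-1$ and $K_{ab}=1$ for distinct $a,b\in\{3,4,5\}$. Then $|W|^2=18$ and $q=72$. Lemma \ref{blocks} gives the following eigenvalues.
\begin{itemize}
\item On the diagonal tensors: $8,2,2,-6,-6$.
\item On the pair $\{1,2\}$: $-6,-6$. On each of the six pairs $\{1,a\},\{2,a\}$: $4,0$. On each of the three pairs $\{a,b\}$: $2,-6$.
\item On each of the three $4$-sets containing $\{1,2\}$: $6,-6$. On the other two: $0,0$.
\end{itemize}
Their squares sum to $648$ and their cubes to $-576$, which proves (\ref{tr5}).

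Let $W$ be a unit maximizer and $\theta=\theta_5$. For a unit Weyl tensor $X\perp W$, adding the inequalities $q(\frac12W\pm\frac{\sqrt3}2X)\ge-\theta$ gives $\langle\cL_WX,X\rangle\ge-2\theta$. Also $\cL_WW=2\theta W$. Hence $\cL_W^2(\cL_W+2\theta)\ge0$. If the orbit of $W$ has dimension $d$, then (\ref{tr5}) gives
$$64\theta=\tr\cL_W^2(\cL_W+2\theta)\ge(16+3d)\theta^3.$$
If $d\ge9$, then $\theta^2\le64/43<3/2$, which is impossible. So the stabilizer of $W$ has dimension at least two. It therefore contains a maximal torus, or a subgroup with Lie algebra $\mathfrak{so}(3)$. Under the latter, $\R^5$ splits as $5$, $4+1$ or $3+1+1$.

In the case $5$, the two-forms split into irreducible summands of dimensions $3$ and $7$. So $W$ has eigenvalues $\pm(7,-3)/\sqrt{210}$ on them, and $q\le12/\sqrt{210}<1$.

In the case $4+1$, the element $-1\in SU(2)$ kills the components with exactly one index $5$. The matrix $W_{5i5j}$ is invariant and traceless, hence zero. So $W$ is four dimensional and $q\le\theta_4$.

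In the case $3+1+1$, let $a,b$ index $\R^3$ and $i,j$ index $\R^2$. By invariance and the Bianchi identity, $W$ consists of constant curvature tensors on $\R^3$ and on $\R^2$ and of a mixed part $W_{aibj}=\delta_{ab}h_{ij}$. Since $W$ is trace free, $h$ is a multiple of the identity. So $W$ is also invariant under a maximal torus.

Finally, let $W$ be invariant under the rotations of the planes $e_1\wedge e_2$ and $e_3\wedge e_4$. It acts by scalars on the four root planes of $\mathfrak{so}(5)$. Write $-p,-p'$ for the scalars on the two root planes in $\Lambda^2\R^4$. The trace conditions and the Bianchi identity show that the other two scalars are $\pm u$ for some $u$, and that on the span of $e_1\wedge e_2$ and $e_3\wedge e_4$
$$W=\begin{pmatrix}p+p'-u&p-p'\\p-p'&p+p'+u\end{pmatrix}.$$
Rescale so that $p^2+p'^2+u^2=1$. Then $|W|^2=6$ and $q=3t=18z(1-pp')$, where $z=p+p'$. If $z\le0$ then $q\le0$. Otherwise $2pp'\ge z^2-1$ gives $q\le9z(3-z^2)\le18=\sqrt{3/2}\,|W|^3$.
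\end{proof}

\section{High dimension: the cubic term}

\begin{lemma}\label{that}
If $|W|=1$, then $\hat t<3.15$.
\end{lemma}

\begin{proof}
Let $h_1,h_2$ be orthonormal eigenvectors of $\hat W$ for the two eigenvalues of largest modulus, $|\mu_1|\ge|\mu_2|$. Put $X=\mu_1h_1\wedge h_1+\mu_2h_2\wedge h_2$. By H\"older's inequality for traces,
$$2|X|^2=\mu_1^2+\mu_2^2-\big(\mu_1^2\tr h_1^4+\mu_2^2\tr h_2^4+2\mu_1\mu_2\tr(h_1h_2h_1h_2)\big)\le\mu_1^2+\mu_2^2.$$
Since $\mu_1^2+\mu_2^2=2\langle W,X\rangle$, we get $\mu_1^2+\mu_2^2\le2$. Recall that $\tr\hat W^2=3$. If $|\mu_1|\le1$, then $\hat t\le3$. Otherwise put $z=2-\mu_1^2\in[0,1]$. By the convexity of $(2-z)^{3/2}+z^{3/2}$,
$$\hat t\le(2-z)^{3/2}+\sqrt z\,(1+z)\le2\sqrt2-(2\sqrt2-2)z+\sqrt z<3.15.\qedhere$$
\end{proof}

\begin{proposition}\label{high}
$\theta_6^2\le2.42$, and $\theta_n^2\le2.1\,\kappa_n^2$ for $n\ge7$.
\end{proposition}

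\begin{proof}
Regard a Weyl tensor $W$ on $\R^n$ as a tensor on $\R e_0\oplus\R^n$. Let $L$ be the restriction of $\cL_W$ to the curvature tensors that are odd under the reflection of $e_0$. We claim that
\begin{equation}\label{trL}
\tr L^2=4(n-1)|W|^2,\qquad \tr L^3=2(n-3)q-2(n-1)t.
\end{equation}
We may take $W$ diagonal. The blocks of $L$ are the sets $\{0,i,j,k\}$ and the pairs $\{0,p\}$.

The rows of $K$ sum to zero, so the sum of the products $K_{ij}K_{ik}$ over unordered pairs of adjacent edges is $-|W|^2$. Hence the $4$-sets contribute $2(n-2)|W|^2+2|W|^2$ to $\tr L^2$. They contribute nothing to $\tr L^3$.

On the pair $\{0,p\}$ we have $L=D_p+K_p$. Here $D_p=\operatorname{diag}(K_{ip})_{i\ne p}$, and $K_p$ is $K$ with row and column $p$ deleted. Summing over $p$, these blocks contribute $2|W|^2+2(n-2)|W|^2$ to $\tr L^2$. To $\tr L^3$ they contribute
$$\sum_p\big(\tr D_p^3+3\tr D_pK_p^2+\tr K_p^3\big)=2t-6t+(n-3)\tr K^3.$$
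As $\tr K^3=2(q-t)$, this proves (\ref{trL}).

Now let $W$ be a unit maximizer and $\theta=\theta_n$. If $W(v,\cdot,\cdot,\cdot)=0$ for some $v\ne0$, then $\theta_n=\theta_{n-1}$. In this case we conclude by induction, since the asserted bounds increase with $n$ and exceed $\theta_5^2$. Otherwise the infinitesimal rotations of $W$ by $e_0\wedge e_p$, $1\le p\le n$, are linearly independent eigenvectors of $L$ with eigenvalue $\theta$. Apply $-\sum\lambda_i^3\le(\sum\lambda_i^2)^{3/2}$ to the remaining eigenvalues. Using (\ref{trL}), $t=(2\theta-\hat t)/3$ and Lemma \ref{that}, we obtain
$$n\theta^3-\tfrac23(n-7)\theta-2.1(n-1)\le\big(4(n-1)-n\theta^2\big)^{3/2}.$$

If $n=6$ and $\theta^2>2.42$, the left side exceeds $13.1$ and the right side is less than $12.9$. If $n\ge7$ and $\theta^2>2.1\kappa_n^2\ge18/7$, the left side exceeds $0.94n+9.5>16$. On the other hand
$$4(n-1)-n\theta^2<\frac{(n-1)(42-n)}{5n}\le6,$$
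so the right side is less than $15$. Both cases are impossible.
\end{proof}

\section{High dimension: pinched Weyl curvature}

For $S>0$ put
$$y=2(n-1)(n-2)\frac{|W|^2}{S^2},\qquad \nu=\frac1{n-1},\qquad \vartheta=\frac{\theta_n}{\kappa}.$$
Then (\ref{pinch}) reads $y\le y_*$, where $y_*=1/3$ for $n=5$ and $y_*=1/6$ for $n\ge6$. By Propositions \ref{five} and \ref{high},
\begin{equation}\label{vt}
\vartheta=\tfrac54\quad(n=5),\qquad \vartheta^2\le2.178\quad(n=6),\qquad \vartheta^2\le2.1\quad(n\ge7).
\end{equation}
The classification rests on the following algebraic result.

\begin{proposition}\label{alg}
Let $n\ge5$, and let $R$ be an algebraic curvature operator with $S>0$ and $y\le y_*$. Then
$$P:=|R|^2\rho-|\Ric|^2q(R)\ge0.$$
If $P=0$, then $E$ has at most two distinct eigenvalues, and $W$ is a multiple of the Weyl part $(E\wedge E)_W$ of $E\wedge E$.
\end{proposition}

We first isolate the numerical part of the proof. For $\e\ge0$ and $\sigma=\sqrt y$ let
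$$\Lambda_0=y(1+\e)^2+(1-y)\e(\e+\nu),\qquad \Lambda=1+\e+(1-y)(1+\nu).$$
For $\e,y>0$ let
$$A=\frac{\e\Lambda}{(1+\e)y},\qquad B=\frac{2(1-y)\sqrt\nu\,\e^{3/2}}{(1+\e)\sigma^3},\qquad C=\frac{\Lambda_0}{(1+\e)\sigma^3}.$$
Fix $c=0.815$ for $n=5$ and $c=0.8$ for $n\ge6$. Define $x\in(0,1)$ by $c=2/(3-x^2)$, and note that $c>x$.

\begin{lemma}\label{num}
For $\e>0$ and $0<y\le y_*$,
$$\textup{(a)}\ C^2\ge(1+A)^2+B^2,\qquad \textup{(b)}\ 27B^2\le4A^3,\qquad \textup{(c)}\ C-\sqrt{c^2A^2+B^2}>\frac{\vartheta c}{x}.$$
\end{lemma}

\begin{proof}
Let $\omega=(1-y)\nu\e$ and $b=\e^2+y+\omega$. Then $\Lambda_0=b+2\e y$ and $\e\Lambda+(1+\e)y=b+2\e$. So (a) follows from the identity
$$(b+2\e y)^2-y(b+2\e)^2-4(1-y)\e^2\omega=(1-y)(\e^2-y-\omega)^2.$$
For (b), the arithmetic-geometric mean inequality gives $4\Lambda^3\ge27(1+\e)(1-y)^2(1+\nu)^2$. Hence
$$\frac{B^2}{A^3}=\frac{4\nu(1-y)^2(1+\e)}{\Lambda^3}\le\frac{16\nu}{27(1+\nu)^2}\le\frac4{27}.$$

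For (c), put $(a,\ell_*)=(2,\,0.796)$ if $n=5$, and $(a,\ell_*)=(1.6,\,0.67+0.06\nu)$ if $n\ge6$. By (\ref{vt}), $\ell_*\ge\vartheta\sqrt{y_*}\,c/x$. Thus $\ell=\frac12\ell_*(1+y/y_*)$ satisfies $\vartheta\sigma c/x\le\ell\le\ell_*$. Let
$$w=(1+\e)(1+\e-\ell)>0,\qquad N=yw-(1-y)\e(\e-\nu).$$
After multiplying (c) by $(1+\e)\sigma^3$ and squaring, it suffices to prove the positivity of
\begin{equation}\label{goal}
\begin{aligned}
&\big(yw+(1-y)\e(\e+\nu)\big)^2-4(1-y)^2\nu\e^3-c^2y\e^2\Lambda^2\\
&\qquad=N^2+y\e^2\big(4(1-y)w-c^2\Lambda^2\big).
\end{aligned}
\end{equation}

Suppose first that $\e\ge4/5$. The ratio $c^2\Lambda^2/(4(1-y)w)$ increases with $y,\nu,\ell$ and decreases with $\e$. At the extreme values of these parameters it is less than $4.61/4.81$ for $n=5$, and less than $5.02/6.7$ for $n\ge6$. So (\ref{goal}) is positive.

Now let $\e\le4/5$. Since $N^2\ge2ay\e N-a^2y^2\e^2$, the expression (\ref{goal}) is at least $y\e\Phi$, where
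$$\Phi=2aN+\e\big(4(1-y)w-c^2\Lambda^2-a^2y\big).$$
This is a quadratic polynomial in $y$, with leading coefficient
$$(1+\e)(2\e-a)\ell_*/y_*-\e c^2(1+\nu)^2<0.$$
With the constants chosen for $n\ge6$, it is also concave in $\nu\in[0,1/5]$. Hence only the endpoints need to be checked. Expanding, and rounding each coefficient downwards, we find
$$
\begin{array}{c|c|l}
\nu&y&\text{lower bound for }\Phi\\ \hline
1/4&0&\e(0.045-0.582\e+3.33\e^2)\\
0&0&\e(0.1+0.9\e+3.36\e^2)\\
1/5&0&\e(0.178+0.62\e+3.36\e^2)\\
1/4&1/3&0.272-0.75\e-0.56\e^2+2\e^3\\
0&1/6&0.176-0.769\e-0.047\e^2+2.69\e^3\\
1/5&1/6&0.169-0.691\e-0.3\e^2+2.69\e^3
\end{array}
$$
The first quadratic has negative discriminant, and the next two have positive coefficients. The last three rows dominate, coefficient by coefficient and strictly in the constant term, the polynomials
$$2(\e-0.46)^2(\e+0.64),\qquad 2.69(\e-0.32)^2(\e+0.62),\qquad 2.69(\e-0.335)^2(\e+0.555)$$
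respectively. Thus $\Phi>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alg}]
Scale so that $S=n$. Write $E=\sqrt{n\e}\,H$ and $W=(\sigma/\kappa)U$, where $H$ is a unit traceless symmetric matrix and $U$ is a unit Weyl tensor. With $\gamma=(n-1)/(n\kappa)$ and $\beta=\sqrt{n(n-1)}/(n-2)$, put
$$Z=2\gamma(H\wedge H)_W,\qquad s=\langle U,Z\rangle=\gamma\langle\hat UH,H\rangle,\qquad \tau=-\beta\tr H^3,$$
$$D=\beta\big(H^2-\tfrac1n\id-(\tr H^3)H\big).$$
We have $|H\wedge H|^2=\frac12(1-\tr H^4)$ and $\Ric(H\wedge H)=-H^2$. So (\ref{norm}) gives $|Z|^2=1-\beta^2(\tr H^4-\frac1n)$, that is,
\begin{equation}\label{pyth}
|Z|^2+|D|^2=1-\tau^2=:\eta^2,\qquad\eta\ge0.
\end{equation}
In particular $|s|\le\eta$. If $D=0$, then $H$ has two eigenvalues.

By (\ref{norm}),
\begin{equation}\label{gap}
|\Ric|^2-(n-2)|R|^2=\frac{(1-y)S^2}{2(n-1)}.
\end{equation}
Moreover $|\Ric|^2=n(1+\e)$ and $\langle\hat WE,E\rangle=n^2\nu\e\sigma s$, and (\ref{rho}) becomes
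$$\rho/n=1+(2-\nu)\e+2\sqrt\nu\,\e^{3/2}\tau+(1+\nu)\e\sigma s.$$
Write $\tilde q=q(U)/\kappa$, so that $\tilde q\le\vartheta$. Then (\ref{qR}) and (\ref{gap}) give
\begin{align*}
\kappa^2P/n&=(1+\e)^2-(1-y)\rho/n-(1+\e)(\e\sigma s+\sigma^3\tilde q)\\
&=\Lambda_0-\e\Lambda\sigma s-2(1-y)\sqrt\nu\,\e^{3/2}\tau-(1+\e)\sigma^3\tilde q.
\end{align*}

If $\e=0$, this is at least $y(1-\vartheta\sigma)$, which is positive unless $W=0$. If $y=0<\e$, it equals $\e(\e+\nu-2\sqrt{\nu\e}\,\tau)\ge0$. Equality then forces $\tau=1$, and so $D=0$. It remains to treat $\e,y>0$. Here we must show that
$$J(U,H):=\tilde q+As+B\tau\le C,$$
with equality only if $D=0$ and $U$ is a multiple of $Z$.

Keep $A,B,C$ fixed, and let $(U,H)$ be any maximum point of $J$ on the product of the two unit spheres. Assume that $J(U,H)\ge C$. The Lagrange equations are
\begin{gather}
Q(U)/\kappa+\tfrac13AZ=\alpha U,\qquad \alpha=\tilde q+\tfrac13As,\label{LU}\\
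2A(\gamma\hat UH-sH)=3BD.\label{LH}
\end{gather}

\emph{Step 1: $s>c\eta$.} Otherwise Lemma \ref{num}(c) and $\eta^2+\tau^2=1$ give $\tilde q\ge C-cA\eta-B\tau>\vartheta$, which is impossible.

\emph{Step 2: $U$ is diagonal in an eigenbasis of $H$.} Write $U=U_++U_-$ for the even and odd parts of $U$ under the reflection of one basis vector, and suppose that $U_-\ne0$. The tensor $Z$ is even, and the trilinear form vanishes when an odd number of its arguments are odd. Pairing (\ref{LU}) with $U_-$ therefore gives
$$2\langle Q(U_-),U_+\rangle=\kappa\alpha|U_-|^2.$$
Choose $x'$ so that $X=xU_++x'U_-$ has norm one. Then $(x'^2-x^2)|U_-|^2=1-x^2$, and
\begin{align*}
\vartheta\ge\frac{q(X)}\kappa&=x^3\tilde q+\tfrac32\alpha x(1-x^2)=\frac xc\big(\tilde q+(1-c)As\big)\\
&\ge\frac xc\,(C-cAs-B\tau).
\end{align*}
Since $s^2+\tau^2\le1$, this contradicts Lemma \ref{num}(c). So $U$ is even under every coordinate reflection, which means that it is diagonal.

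\emph{Step 3.} Let $K$ be the matrix of $U$, and let $h$ be the vector of eigenvalues of $H$. Then $\hat UH$ is diagonal with entries $u=Kh$. We have $u_i=\sum_jK_{ij}(h_j-h_i)$ and $\sum u_i=0$. Hence
$$|u|^2=\sum_{i<j}K_{ij}(h_j-h_i)(u_i-u_j)\le\sqrt n\,|u|\Big(\sum_{i<j}K_{ij}^2(h_i-h_j)^2\Big)^{1/2}.$$
By Lemma \ref{blocks}, this inequality and (\ref{LH}),
$$\frac{\langle Q(U),Z\rangle}{\kappa}=\frac\gamma\kappa\Big(|u|^2-\sum_{i<j}K_{ij}^2(h_i-h_j)^2\Big)\le\gamma^2|u|^2=s^2+\frac{9B^2}{4A^2}|D|^2.$$
Pair (\ref{LU}) with $Z$, and use Lemma \ref{num}(b) and (\ref{pyth}). This yields
\begin{equation}\label{up}
3s(\tilde q-s)\le\frac{27B^2}{4A^2}|D|^2+A(|Z|^2-s^2)\le A(\eta^2-s^2).
\end{equation}
On the other hand, Lemma \ref{num}(a) gives $J\ge C\ge(1+A)\eta+B\tau$, so
$$\tilde q-s\ge(1+A)(\eta-s).$$
By Step 1, $s>0$ and $3s>\eta+s$. The last two displays therefore force $s=\eta$. By (\ref{pyth}), $D=0$ and $U$ is a multiple of $Z$. Finally (\ref{up}) gives $\tilde q\le\eta$, so that $J\le(1+A)\eta+B\tau\le C$.

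Thus $\max J\le C$. Any pair with $J=C$ is a maximum point, and so has the stated form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{known} we may assume that $S>0$. Put $v=|\Ric|^2$ and $F=|R|^2/v$. At each point consider the quadratic form
$$\cB(X,X)=|X|^2-F|\Ric(X)|^2$$
on curvature tensors. By (\ref{gap}), $F<1/(n-2)$. So, by (\ref{norm}), $\cB$ is positive definite on the tensors with zero scalar curvature. The tensors
$$Y_i=\nabla_iR-(\nabla_i\log S)R$$
are of this kind. Set $\cB(Y,Y)=\sum_i\cB(Y_i,Y_i)$. Since $\cB(R,R)=0$, we have $v\nabla_iF=2\cB(Y_i,R)$ and
$$\sum_i\cB(\nabla_iR,\nabla_iR)=\cB(Y,Y)+v\langle\nabla\log S,\nabla F\rangle.$$
By (\ref{sol}),
$$e^f\operatorname{div}(e^{-f}v^2\nabla F)=v\Delta_f|R|^2-|R|^2\Delta_fv=2v\sum_i\cB(\nabla_iR,\nabla_iR)+4P.$$
Together these give
\begin{equation}\label{div}
e^f\operatorname{div}\Big(e^{-f}\frac{v^2}{S^2}\nabla F\Big)=\frac{2v\,\cB(Y,Y)+4P}{S^2}.
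\end{equation}

Write $R=R_I+R'$, where $R_I$ is the scalar part. It is $\cB$-orthogonal to $R'$ and to each $Y_i$, and $\cB(R',R')=-\cB(R_I,R_I)\le FS^2/n\le S^2$. By the Cauchy--Schwarz inequality, $v|\nabla F|\le2S\,\cB(Y,Y)^{1/2}$. Multiply (\ref{div}) by $\varphi^2e^{-f}$, where $\varphi\geq0$ has compact support, and integrate by parts. We obtain
\begin{align*}
\int_M\varphi^2\,\frac{2v\,\cB(Y,Y)+4P}{S^2}\,e^{-f}
&\le4\int_M\varphi|\nabla\varphi|\,\frac vS\,\cB(Y,Y)^{1/2}e^{-f}\\
&\le\int_M\varphi^2\,\frac{v\,\cB(Y,Y)}{S^2}\,e^{-f}+4\int_M|\nabla\varphi|^2v\,e^{-f}.
\end{align*}
Take $\varphi=1$ on a ball of radius $r$, with $|\nabla\varphi|\le1/r$, and let $r\to\infty$. The last integral tends to zero by Proposition \ref{known}(ii). Since $P\ge0$ by Proposition \ref{alg}, we conclude that $Y=0$ and $P=0$. In particular $R/S$ is parallel.

If $E=0$, then $W=0$ by Proposition \ref{alg}, and $M$ is a spherical space form. Otherwise the parallel tensor $\Ric/S$ has exactly two eigenvalues, and $M$ is locally the product of two corresponding factors. By Proposition \ref{alg}, $R$ is invariant under the orthogonal groups of the two eigenspaces. So at each point each factor has the curvature tensor of a space form.

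The scalar curvature of each factor is a constant multiple of $S$. If both multiples were nonzero, $S$ would be constant. Then (\ref{sol}) would give $\Ric=2\Ric^2$, and hence $\Ric=\frac12g$, contrary to $E\ne0$. So one factor is flat, and the other is positively curved, of some dimension $k\ge2$. For such a product (\ref{norm}) gives
\begin{equation}\label{cyl}
y=\frac{(n-k)(n-k-1)}{k(k-1)}.
\end{equation}
Since $y\le1/3$, we have $k\ge3$. By Schur's lemma and completeness, the universal cover is $\Sph^k\times\R^{n-k}$. The covering is finite by Proposition \ref{known}(iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
When $S>0$, condition (\ref{opt}) says that $y\le2/((n-2)(n-3))$, and this bound is at most $y_*$. So Theorem \ref{main} applies. The right hand side of (\ref{cyl}) equals this bound for $k=n-2$ and exceeds it for $k<n-2$.
\end{proof}

\begin{remark}
The constant in Corollary \ref{sharp} is optimal for every $n\ge5$. We have not determined the optimal constant for the longer list in Theorem \ref{main}. For even $n\ge6$ it lies between $y=1/6$ and $y=1$, the value on $\Sph^{n/2}\times\Sph^{n/2}$. To reach $y=1$ by this method one would need $\theta_n=\kappa_n$, which for even $n\ge12$ is part of a conjecture of B\"ohm and Wilking (see \cite{Po}).
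\end{remark}

\end{document}
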